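# Topological noise above the intrinsic dimension: reading curvature from a persistence diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Čech persistence diagram of $n$ independent points on a closed $d$-dimensional submanifold $M$ of $\mathbb R^D$. The known limit theorems for its short bars are non-trivial only in degrees below $d$, and their limits do not depend on the curvature of $M$. We describe the short bars in all the remaining degrees. In degree $d+j-1$, they obey a law of large numbers with normalization $n^{1-2j/d}$ if $2j<d$, converge to a Poisson process if $2j=d$, and disappear if $2j>d$. The limits are explicit functionals of the trace-free second fundamental form $\mathring{\mathrm{II}}$. For $d\ge3$, a linear statistic of a single diagram converges almost surely to $\int_M|\mathring{\mathrm{II}}|^2$, whatever the sampling density. On a surface, the number of spurious voids is asymptotically Poisson with mean $\frac{3}{4\pi}(\mathcal W(M)-2\pi\chi(M))$, where $\mathcal W$ is the Willmore energy.

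## 1. Introduction

We consider the problem of learning the geometry of a manifold from the short bars of the persistence diagram of a random sample. These bars are usually called topological noise, but there is a widely shared view that they are informative, and in particular that they record curvature. Bubenik, Hull, Patel and Whittle [7] proved that the maximal persistence of a triangle determines the curvature of a model surface, and estimated this curvature numerically from averaged diagrams. Hacquard, Blanchard and Levrard [13] built classifiers that count the points of a diagram in well-chosen regions, and showed that the noise alone can separate two sampling models.

The existing limit theorems do not support the claim about curvature. In the sparse regime, the limit of the degree $k$ diagram depends on the manifold $M$ and the density $f$ only through $\int_M f^{k+2}$, see [20, 13]. In the thermodynamic regime it is a mixture of flat limits, which depends only on the law of $f(X)$, see [16, 12, 1]. The limiting law of the ratios death/birth does not depend on $f$ at all [18]. Uniform samples on two manifolds of the same dimension and volume therefore have the same limits. Curvature does appear in second-order corrections to local statistics of the point cloud, as in [15] for subgraph counts.

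These limits vanish in degrees $k\ge d=\dim M$, where the noise has been regarded as absent. It is stated in Section 4 of [6] that, at small radius and before coverage, the Betti numbers of degree $k\geq d$ are zero, and that the distance function has no critical point of index above $d$. We show that this holds only to first order. There is noise in degrees up to $3d/2-1$, and its leading term is governed by curvature. For example, if $d\ge3$, then for every positive continuous density
$$
\sum_{\text{noise bars of degree }d}(\text{death})^{d-2}\ \longrightarrow\ c_d\int_M|\mathring{\mathrm{II}}|^2\qquad\text{almost surely.}
$$
If $d=2$, the left-hand side is a count, and it converges to a Poisson variable whose mean is the right-hand side, with $c_2=3/(8\pi)$.

The mechanism can be seen on a surface. Four nearly cocircular points at scale $\rho$ span a tetrahedron of thickness about $\rho^2$. If its circumcenter falls inside it, the four faces enter the filtration first and briefly enclose a void. Thin simplices of this kind are known as slivers in manifold reconstruction [8]. We count them through the Morse theory of the distance function [5, 3], and pair each with its nearest facet, a device used in [4]. In flat space, critical simplices are counted with Blaschke–Petkantschin formulas [10], which give nothing for simplices of dimension larger than $d$. Our main step is a replacement for these formulas in that range (Lemma 5.4).

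Section 2 sets up the model and defines the limiting measure. Section 3 states the limit theorem and its consequences for curvature estimation and classification. Section 4 discusses their scope, and Section 5 contains all the proofs.

## 2. Topological noise on a submanifold

### 2.1. Model

Let $M\subset\mathbb R^D$ be a compact connected $C^\infty$ submanifold without boundary, of dimension $d\ge2$ and reach $\tau$. We write $dp$ for its volume measure and $\omega_d$ for the volume of the unit ball of $\mathbb R^d$. Let $f$ be a positive continuous probability density on $M$, and let $\mathbb X_n$ consist of the first $n$ terms of an i.i.d. sequence with density $f$.

A simplex enters the Čech filtration at the radius of its smallest enclosing ball. Homology has coefficients in any fixed field. The *noise in degree $k$* is the multiset $\mathcal N_{k,n}$ of points $(b,\rho)$ of the degree $k$ diagram of $\mathbb X_n$ whose death satisfies $\rho\le\tau/2$. The diagram of $M$ itself has no such point. A death at $\rho\le \tau/2$ forces an empty ball of radius $\rho/2$ centered on $M$ (Lemmas 5.1 and 5.2). The cut-off $\tau/2$ can thus be replaced by $1/\log n$, which requires no knowledge of $M$.

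Let $\mathrm{II}_p:T_pM\times T_pM\to N_pM$ be the second fundamental form. For a symmetric bilinear map $A:T\times T\to N$ between Euclidean spaces with $\dim T=d$, we set $\mathring A=A-\frac1d\langle\cdot,\cdot\rangle\operatorname{tr}A$. We denote by $|\mathring A|$ its Frobenius norm, and by $\operatorname{rank}\mathring A$ the dimension of the span of its values.

### 2.2. Rescaling the diagram

In degrees $k\ge d$, the noise lies much closer to the diagonal than to the origin.

**Proposition 2.1.** *If $k\ge d$, every $(b,\rho)\in\mathcal N_{k,n}$ satisfies $\rho^2-b^2\le4b^4/\tau^2$.*

The proof is in Section 5.1. A dilation of the diagram therefore sends these points to the diagonal in the limit. We use instead the coordinates
$$
\xi_{k,n}=\sum_{(b,\rho)\in\mathcal N_{k,n}}\delta_{(r,\ell)},\qquad r=n^{1/d}\rho,\qquad \ell=\frac{\sqrt{\rho^2-b^2}}{\rho^2}\in[0,2/\tau].
$$
The coordinate $\ell$ has the dimension of a curvature.

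### 2.3. The limiting measure

From now on, we fix $j\ge1$ and put
$$
k=d+j-1,\qquad m=d+j,\qquad a_n=n^{1-2j/d}.
$$
Let $A$ be as above, and let $S$ be the unit sphere of $T$. For $u=(u_0,\dots,u_m)\in S^{m+1}$, define two linear maps on $\mathbb R^{m+1}$:
$$
L_u(a)=\Big(\sum_i a_i,\ \sum_i a_iu_i\Big)\in\mathbb R\times T,\qquad G_{A,u}(a)=\frac12\sum_i a_iA(u_i,u_i)\in N.
$$
For almost every $u$, the map $L_u$ is onto and its kernel $K_u$ has dimension $j$. The set
$$
P_u=\{\nu\in(0,\infty)^{m+1}:L_u(\nu)=(1,0)\}
$$
is then empty or a relatively open polytope parallel to $K_u$. Write $G$ for the restriction of $G_{A,u}$ to $K_u$, and for $\nu\in P_u$ set
$$
J(A,u)=\sqrt{\det(L_uL_u^*)}\ \det(G^*G),\qquad \ell(A,u,\nu)=\min_{\nu'\in\partial P_u}|G(\nu'-\nu)|.
$$
Since $\sum a_i|u_i|^2=0$ on $K_u$, both quantities depend on $A$ only through $\mathring A$.

Let $du$ be the product of surface measures, and $d\nu$ the $j$-dimensional Lebesgue measure on $P_u$. We define a finite measure $\Lambda_j^A$ on $[0,\infty)$ by
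$$
\int g\,d\Lambda_j^A=\frac{1}{d(m+1)\,\omega_d^{m+1}}\int_{S^{m+1}}\int_{P_u}g\big(\ell(A,u,\nu)\big)\,J(A,u)\,d\nu\,du,
$$
and we denote its total mass by $W_j(A)$.

**Proposition 2.2.** *The function $W_j$ is a homogeneous polynomial of degree $2j$ in $\mathring A$, invariant under the isometries of $T$ and $N$. It is positive if and only if $\operatorname{rank}\mathring A\ge j$. Moreover $W_1(A)=c_d|\mathring A|^2$, where $c_d>0$ depends only on $d$, and $c_2=3/(8\pi)$.*

The proof is in Section 5.2. The limiting diagram is the finite measure
$$
\mu_k(dr,d\ell)=\int_M \frac{d\,(\omega_df(p))^{m+1}}{m!}\,r^{dm+2j-1}e^{-\omega_df(p)r^d}\,dr\ \Lambda_j^{\mathrm{II}_p}(d\ell)\ dp. \tag{1}
$$
Its total mass is
$$
\frac{\Gamma(m+2j/d)}{m!}\int_M(\omega_df)^{1-2j/d}\,W_j(\mathrm{II}).
$$
It is therefore non-zero exactly when $\operatorname{rank}\mathring{\mathrm{II}}_p\ge j$ at some point $p$.

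## 3. What the noise says about the manifold

### 3.1. Structure of the diagram in degrees $k\ge d$

**Theorem 3.1.** *Let $j\ge1$ and $k=d+j-1$.*

1. *Suppose $2j<d$. Let $\phi$ be continuous on $[0,\infty)\times[0,2/\tau]$, with $|\phi(r,\ell)|\le C(1+r)^q$ for some $C,q\ge0$. For every $\varepsilon>0$ and $0<\gamma<\frac{1-2j/d}{k+q+3}$, and for $n$ large enough,*
$$
\mathbb P\Big(\big|a_n^{-1}\xi_{k,n}(\phi)-\mu_k(\phi)\big|>\varepsilon\Big)\le e^{-n^\gamma}.
$$
*In particular, $a_n^{-1}\xi_{k,n}(\phi)\to\mu_k(\phi)$ almost surely.*

2. *Suppose $2j=d$. Then $\xi_{k,n}$ converges in distribution, as a finite point process, to the Poisson process of intensity $\mu_k$. In particular, $\operatorname{Card}\mathcal N_{k,n}$ converges in distribution to a Poisson variable of mean $\int_MW_j(\mathrm{II})$, which does not depend on $f$.*

3. *Suppose $2j>d$. Then $\mathbb P(\mathcal N_{k,n}\ne\emptyset)=O(a_n)$, which tends to $0$.*

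The proof occupies Sections 5.3 to 5.5. The same method gives the Betti numbers at a fixed scale, in both the sparse and the thermodynamic regimes. Let $\beta_{k,n}(t)$ be the number of $(b,\rho)\in\mathcal N_{k,n}$ with $b\le t<\rho$.

**Proposition 3.2.** *If $r_n>0$ and $nr_n^d\to\alpha\in[0,\infty)$, then*
$$
\frac{\mathbb E\,\beta_{k,n}(r_n)}{n^{k+2}\,r_n^{d(k+1)+2j+2}}\longrightarrow\frac{d\,\omega_d^{k+2}}{2\,(k+1)!}\int_Mf(p)^{k+2}e^{-\omega_d\alpha f(p)}\int\ell^2\,\Lambda_j^{\mathrm{II}_p}(d\ell)\,dp.
$$

The proof is in Section 5.6. Compared with the sparse regime in low degrees [6, 13], the normalization gains a factor $r_n^{2j+2}$, and the integral of $f^{k+2}$ gains a curvature weight. For $\alpha>0$, the mean of $\beta_{d,n}(r_n)$ has order $n^{1-4/d}$ unless $\mathring{\mathrm{II}}$ vanishes identically, that is, unless $M$ is a round sphere.

### 3.2. Estimating curvature and classifying

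Suitable weights remove the density from the limit. The three corollaries below are proved in Section 5.7.

**Corollary 3.3.** *If $2j<d$, then almost surely*
$$
\sum_{(b,\rho)\in\mathcal N_{k,n}}\rho^{\,d-2j}\longrightarrow\int_MW_j(\mathrm{II}).
$$
*For $j=1$ the limit is $c_d\int_M|\mathring{\mathrm{II}}|^2$. Furthermore, if $d\ge3$, then almost surely*
$$
\sum_{(b,\rho)\in\mathcal N_{d,n}}\Big(1-\frac{b^2}{\rho^2}\Big)^{d/2-1}\longrightarrow\mathcal E(M):=\int_M\int\ell^{\,d-2}\,\Lambda_1^{\mathrm{II}_p}(d\ell)\,dp.
$$
*The number $\mathcal E(M)$ is invariant under the Möbius transformations that keep $M$ bounded. There is $c=c(d,D)>0$ such that the Betti numbers of $M$ satisfy*
$$
\mathcal E(M)\ge c\sum_{i=1}^{d-1}\beta_i(M).
$$

The short bars thus bound the number of true homological features.

**Corollary 3.4.** *Let $d=2$, and let $\mathcal W(M)=\int_M|\frac12\operatorname{tr}\mathrm{II}|^2$ be the Willmore energy. Then $\operatorname{Card}\mathcal N_{2,n}$ converges in distribution to a Poisson variable of mean*
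$$
\frac3{8\pi}\int_M|\mathring{\mathrm{II}}|^2=\frac3{4\pi}\big(\mathcal W(M)-2\pi\chi(M)\big).
$$
*If $D=3$, the measure $\mu_2$ determines the joint distribution of $f$ and $|\kappa_1-\kappa_2|$ under the area measure of the non-umbilic set, where $\kappa_1,\kappa_2$ are the principal curvatures.*

We now return to the rectangle classifiers of [13].

**Corollary 3.5.** *Let $(M_1,f_1)$ and $(M_2,f_2)$ be two models of the same dimension $d\ge3$. Suppose that for some $t>0$,*
$$
\int_{\{f_1\le t\}}|\mathring{\mathrm{II}}|^2\ne\int_{\{f_2\le t\}}|\mathring{\mathrm{II}}|^2 .
$$
*Then there are $r_*,s,\gamma>0$ with the following property. Count the points of the degree $d$ diagram in the square $[0,r_*n^{-1/d}]^2$ and compare the result with $sn^{1-2/d}$. For $n$ large enough, this rule identifies the model with probability at least $1-e^{-n^\gamma}$.*

This covers uniform samples on manifolds with equal volumes and different values of $\int|\mathring{\mathrm{II}}|^2$. For such a pair, all the limits recalled in the introduction coincide.

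### 3.3. Examples

**Sphere or torus.** On a round sphere, a non-degenerate tetrahedron has the sphere itself as circumsphere, so $\mathcal N_{2,n}$ is empty. The torus of radii $(2,4)$ used in [13] has $\mathcal W=4\pi^2/\sqrt3$, so its number of spurious voids is asymptotically Poisson with mean $\sqrt3\,\pi\approx5.44$.

More generally, a surface of genus $g\ge1$ in $\mathbb R^3$ has $\mathcal W\ge2\pi^2$ by the theorem of Marques and Neves [19]. The Poisson mean is then at least $3\pi/2+3(g-1)$. The rule "answer *sphere* if $\mathcal N_{2,n}$ is empty" therefore separates the round sphere from any surface of positive genus, for any densities, with asymptotic error at most $e^{-3\pi/2}<1\%$.

**Products of circles.** For $(S^1)^d\subset\mathbb R^{2d}$, we have $\mathrm{II}(v,v)=\sum_i v_i^2e_i$ with $(e_i)$ an orthonormal normal frame. Hence $\operatorname{rank}\mathring{\mathrm{II}}=d-1\ge d/2$, and $\mu_k\ne0$ for all $d\le k\le 3d/2-1$. The range of degrees in Theorem 3.1 is thus sharp in every dimension.

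## 4. Discussion

The noise of a Čech diagram has two layers. In degrees below $d$, there are of order $n$ bars, and their limit describes the sampling density. In degrees $d$ to $3d/2-1$, there are fewer bars, and their limit describes how $M$ bends. Merging diagrams of different degrees, or discarding the points nearest to the diagonal, hides the second layer.

The results have three limitations. First, the second layer sees only the trace-free part of the second fundamental form. Second, for $d=2$ it is empty with probability bounded away from zero under every model, so one diagram is not enough to classify surfaces consistently from this layer. Third, its bars have length of order $n^{-3/d}$, and we have only treated samples lying exactly on $M$. We expect the limits to survive ambient perturbations of size $o(n^{-2/d})$, but we have not proved this.

## 5. Proofs

Constants $c,C>0$ may change from line to line and do not depend on $n$. We write $P$ for the law with density $f$, and $\pi_M$ for the nearest-point projection on $M$, defined at distance less than $\tau$ from $M$. We use two facts from [11, Theorems 4.8 and 4.18].

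- **(F1)** For $p,x\in M$, we have $\operatorname{dist}(x-p,T_pM)\le|x-p|^2/(2\tau)$.
- **(F2)** If $z\in N_pM$ and $|z|<\tau$, then $p$ is the unique nearest point of $M$ to $p+z$.

### 5.1. Proof of Proposition 2.1

Let $U_t$ be the union of the open balls of radius $t$ around the sample. By the nerve theorem, the filtration $(U_t)$ has the Čech diagram. Fix $t\in(b,\rho)$ and set $t'=(t^2+4t^4/\tau^2)^{1/2}$.

Let $y\in B(x,t)$ with $x\in\mathbb X_n$, and let $p=\pi_M(y)$. The tangential part of $x-p$ at $p$ equals that of $x-y$, so its norm is less than $t$. Since $|x-p|<2t$, its normal part has norm at most $2t^2/\tau$ by (F1). Hence $p\in B(x,t')$, and the segment $[y,p]$ lies in $U_{t'}$. The inclusion $U_t\to U_{t'}$ is therefore homotopic to a map that factors through the open subset $V=\pi_M(U_t)$ of $M$.

Let $z\in H_k(U_t)$ generate the bar $(b,\rho)$. It vanishes in $U_\tau$, so $(\pi_M)_*z$ vanishes in $H_k(M)$. Since $M\setminus V$ is compact and $k+1>d$, we have $H_{k+1}(M,V)=0$ by [14, Lemma 3.27]. Thus $(\pi_M)_*z$ already vanishes in $H_k(V)$, and $z$ vanishes in $U_{t'}$. This gives $\rho\le t'$, and we let $t\downarrow b$. ∎

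### 5.2. Proof of Proposition 2.2

The function $J(A,u)$ is a homogeneous polynomial of degree $2j$ in $\mathring A$ with bounded coefficients, and the construction commutes with isometries. This gives the first claim.

We have $J(A,u)>0$ exactly when $L_u$ is onto and the $m+1$ vectors $(1,u_i,\mathring A(u_i,u_i))$ are linearly independent. Spherical harmonics of different degrees are independent, so the vectors $(1,v,\mathring A(v,v))$, $v\in S$, span a space of dimension $1+d+\operatorname{rank}\mathring A$. If the rank is less than $j$, then $J=0$. Otherwise independence holds for some $u$, hence for almost every $u$, by analyticity on the connected manifold $S^{m+1}$. As $P_u\neq\emptyset$ on a non-empty open set of $u$, we get $W_j(A)>0$.

For $j=1$, we can write $W_1(A)$ as the sum, over orthonormal coordinates of $N$, of one $O(d)$-invariant quadratic form on trace-free symmetric matrices. This representation of $O(d)$ is irreducible, so $W_1=c_d|\mathring A|^2$.

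#### Computation of $c_2$

Take $d=2$, $N=\mathbb R$ and $A=\operatorname{diag}(2,-2)$, so that $|\mathring A|^2=8$. Let $u_i=(\cos\theta_i,\sin\theta_i)$, $0\le i\le3$, be independent and uniform. Set
$$
\Psi=\det\big(1,\cos\theta_i,\sin\theta_i,\cos2\theta_i\big)_{0\le i\le3},\qquad V=\frac{\operatorname{length}(P_u)}{\sqrt{\det L_uL_u^*}}.
$$
Then $\Psi^2=\det(L_uL_u^*)\det(G^*G)$, and therefore
$$
8c_2=\frac{(2\pi)^4}{8\pi^4}\,\mathbb E[V\Psi^2]=2\,\mathbb E[V\Psi^2].
$$

Let $t_0,\dots,t_3$ be independent standard exponential variables, and let $\varphi_u$ be the density of $\sum t_iu_i$ given $u$. Split the four indices into two pairs in any way. For almost every $u$, this writes $\varphi_u$ as a convolution of two densities, that of the pair $\{i,l\}$ being bounded by $1/|\det(u_i,u_l)|$. So $\varphi_u$ is continuous and bounded by $1/\max_{i,l}|\det(u_i,u_l)|$. Slicing the fibre over $0$ according to $s=\sum t_i$ gives
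$$
\varphi_u(0)=V\int_0^\infty se^{-s}\,ds=V.
$$
Laplace expansion gives $|\Psi|\le C\max_{i,l}|\det(u_i,u_l)|$. By dominated convergence, $F(y)=\mathbb E[\Psi^2\varphi_u(y)]$ is continuous. It is also integrable, and $F(0)=\mathbb E[V\Psi^2]$.

The Fourier transform of $F$ is $\hat F(\zeta)=\mathbb E\big[\Psi^2\prod_l(1-\mathrm i\langle\zeta,u_l\rangle)^{-1}\big]$. By Andréief's identity, this is $4!$ times the Gram determinant of $1,\cos\theta,\sin\theta,\cos2\theta$ for the complex weight $(1-\mathrm i\langle\zeta,u\rangle)^{-1}d\theta/2\pi$. Write $|\zeta|=2x/(1-x^2)$ with $x\in[0,1)$. Put $z=\mathrm ix$ and $\vartheta=\theta-\arg\zeta$. Then
$$
\frac1{1-\mathrm i|\zeta|\cos\vartheta}=\frac{1-x^2}{1+x^2}\sum_{l\in\mathbb Z}z^{|l|}e^{\mathrm il\vartheta}.
$$
For the bilinear form with weight $\sum_l z^{|l|}e^{\mathrm il\vartheta}\,d\vartheta/2\pi$, the functions
$$
1,\quad\cos\vartheta-z,\quad\sin\vartheta,\quad\cos2\vartheta-z\cos\vartheta,\quad\sin2\vartheta-z\sin\vartheta
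$$
are orthogonal. The first has square $1$, and the other four have square $(1-z^2)/2$. The function $\cos2\theta$ is a combination of $\cos2\vartheta$ and $\sin2\vartheta$ whose squared coefficients sum to $1$. Hence
$$
\hat F(\zeta)=24\Big(\frac{1-x^2}{1+x^2}\Big)^4\Big(\frac{1+x^2}2\Big)^3=\frac{3(1-x^2)^4}{1+x^2}.
$$
Since $|\zeta|\,d|\zeta|=4x(1+x^2)(1-x^2)^{-3}dx$, the function $\hat F$ is integrable, and Fourier inversion gives
$$
F(0)=\frac1{2\pi}\int_0^112x(1-x^2)\,dx=\frac3{2\pi}.
$$
Thus $c_2=3/(8\pi)$. ∎

### 5.3. Critical simplices and their bars

Call a set $\sigma$ of at least two points *centered* if it is affinely independent and its circumcenter $c$, taken in its affine hull, lies in the relative interior of its convex hull. Let $\rho$ be its circumradius, and write $c=\sum\lambda_ix_i$ in barycentric coordinates. For every $y\in\mathbb R^D$,
$$
\sum_i\lambda_i|x_i-y|^2=\rho^2+|y-c|^2. \tag{2}
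$$
So $B_\sigma=\bar B(c,\rho)$ is the smallest enclosing ball of $\sigma$. Let $\eta$ be the distance from $c$ to the relative boundary of the convex hull, and set $B'_\sigma=\bar B(c,\rho+2\eta)$.

A centered subset of a sample with $\rho\le\tau/2$ is *critical* if $B_\sigma$ contains no other sample point. It is *isolated* if $B'_\sigma$ contains no other sample point. Its *base point* is $p=\pi_M(c)$.

**Lemma 5.1.** *Let $\sigma\subset M$ be centered with $\rho\le\tau/2$. Then $|c-p|\le\rho^2/\tau$, and in particular $B(p,\rho/2)\subset B(c,\rho)$. If $\dim\sigma>d$, then $\eta\le2\rho^2/\tau$.*

*Proof.* Put $h=|c-p|\le\rho$. The vector $c-p$ is normal at $p$, so (F1) and (2) give
$$
h^2=\sum_i\lambda_i\langle x_i-p,c-p\rangle\le h\,\frac{\rho^2+h^2}{2\tau}\le \frac{h\rho^2}{\tau}.
$$
Next, $|x_i-p|\le2\rho$, so by (F1) the convex hull of $\sigma$ lies within $2\rho^2/\tau$ of $p+T_pM$. If $\dim\sigma>d$, some unit vector $w\in N_pM$ is parallel to $\sigma$. Both points $c\pm\eta w$ lie in the convex hull, whence $2\eta\le4\rho^2/\tau$. ∎

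**Lemma 5.2.** *Almost surely, each bar of $\mathcal N_{k,n}$ dies at the radius of a critical $m$-simplex, and distinct bars correspond to distinct simplices.*

*Proof.* Let $\sigma\subset M$ be centered with $\rho\le\tau/2$. At least two points of $M$ are at distance $\rho$ from $c$. By (F2), the vector $x-c$ is therefore not normal at any $x\in M\cap\partial B_\sigma$. Hence $M\cap\partial B_\sigma$ has volume zero. Moreover, moving one vertex $x_0$ along $M$ gives $\rho\,d\rho=\lambda_0\langle x_0-c,dx_0\rangle\neq0$, so the level sets of $x_0\mapsto\rho$ have volume zero.

Conditioning on all sample points but one, we obtain two almost sure properties of the centered subsets with $\rho\le\tau/2$. They have distinct radii, and no other sample point lies on their spheres.

The smallest enclosing ball of any set of at least two points is $B_\sigma$ for a centered subset $\sigma$. So the simplices entering at a given level in $(0,\tau/2]$, if any, are the sets $\sigma\cup I'$ with $I'\subset I$. Here $\sigma$ is the unique centered simplex of that radius, and $I$ is the set of sample points in the interior of $B_\sigma$.

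If $I\ne\emptyset$, the relative chain complex is, up to a shift, the augmented chain complex of the full simplex on $I$. It is acyclic, and homology does not change. If $I=\emptyset$, only the critical simplex $\sigma$ is added. It either creates one class in degree $\dim\sigma$ or kills one class in degree $\dim\sigma-1$. ∎

**Lemma 5.3.** *Almost surely, every isolated $m$-simplex kills a bar of degree $k$, and this bar is $(\sqrt{\rho^2-\eta^2},\rho)$.*

*Proof.* Put $b=\sqrt{\rho^2-\eta^2}$. Within the affine hull of $\sigma$, the ball $\bar B(c,\eta)$ lies in the convex hull and touches its boundary at some point $c'$. This point is in the relative interior of a facet $\sigma'$, and it is the projection of $c$ on that facet. So $\sigma'$ is centered, with center $c'$ and radius $b$. The affine hull of every facet is at distance at least $\eta$ from $c$, so every facet has circumradius at most $b$. Thus the cycle $\partial\sigma$ is present at level $b$.

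Suppose that $\sigma'\cup\{y\}$, for a sample point $y\notin\sigma'$, lies in a ball $\bar B(c'',t)$ with $t<\rho$. Identity (2) for $\sigma'$ gives $|c''-c'|^2\le t^2-b^2<\eta^2$, so $|y-c|<\rho+2\eta$. Since $\sigma$ is isolated, $\sigma'\cup\{y\}=\sigma$, which contradicts $t<\rho$.

Hence $\sigma'$ has no proper coface before level $\rho$, and its dual cochain is a cocycle at all levels below $\rho$. This cocycle takes the value $\pm1$ on $\partial\sigma$, and vanishes on all cycles present before level $b$. Just below level $\rho$, the class of $\partial\sigma$ is therefore non-zero, and comes from level $b$ but from no earlier level. This class spans the kernel of the map induced by adding $\sigma$. ∎

### 5.4. An integral formula for thin simplices

Let $S$ be the unit sphere of $\mathbb R^d$, and set
$$
Z=\{(u,\nu):u\in S^{m+1},\ L_u\text{ onto},\ \nu\in P_u\}.
$$
Partition $M$ into finitely many Borel pieces, each with a smooth orthonormal tangent frame on a neighborhood of its closure. These frames identify $T_pM$ with $\mathbb R^d$.

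**Lemma 5.4.** *There exist $\rho_0>0$, a map $\Phi:M\times(0,\rho_0)\times Z\to M^{m+1}$ and functions $J_\rho\ge0$ on $M\times Z$ such that, for every measurable $F\ge0$,*
$$
\int_{\{x\in M^{m+1}\text{ centered},\ \rho(x)<\rho_0\}}F(x)\,dx=\int_M\int_0^{\rho_0}\int_ZF(\Phi)\,\rho^{dm+2j-1}J_\rho(p,u,\nu)\,d\nu\,du\,d\rho\,dp .
$$
*Where $J_\rho>0$, the tuple $x=\Phi(p,\rho,u,\nu)$ is centered, with radius $\rho$ and base point $p$. Moreover:*

- **(a)** *$J_\rho(p,\cdot)$ is bounded by an integrable function on $Z$ that does not depend on $(p,\rho)$;*
- **(b)** *as $\rho\to0$, we have $J_\rho(p,u,\nu)\to J(\mathrm{II}_p,u)$ and $(x_i-p)/\rho\to u_i$;*
- **(c)** *if $J(\mathrm{II}_p,u)>0$, then $\eta(x)/\rho^2\to\ell(\mathrm{II}_p,u,\nu)$.*

*Proof.* **Parametrization.** On a ball of fixed radius around $p$, the manifold is the graph $\psi_p(v)=p+v+h_p(v)$ over $T_pM$, with $h_p(v)\in N_pM$. By Taylor's formula, $h_p(\rho v)=\rho^2g(p,\rho,v)$, where $g$ is smooth also at $\rho=0$, and $g(p,0,v)=\frac12\mathrm{II}_p(v,v)$.

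Let $\Delta$ be the closed standard simplex of $\mathbb R^{m+1}$. For $u\in S^{m+1}$, $\nu\in\Delta$ and $s\in[\frac12,1]^{m+1}$, put
$$
\lambda_i=\frac{\nu_i/s_i}{\sum_l\nu_l/s_l},\qquad g_i=g(p,\rho,s_iu_i),\qquad \bar g=\sum_i\lambda_ig_i,
$$
$$
x_i=\psi_p(\rho s_iu_i)=p+\rho s_iu_i+\rho^2g_i,\qquad c=p+\rho^2\bar g.
$$
The conditions $|x_i-c|=\rho$ read
$$
s_i=\big(1-\rho^2|g_i-\bar g|^2\big)^{1/2},\qquad0\le i\le m. \tag{3}
$$
If $\rho_0$ is small and $\rho\le\rho_0$, the right-hand side is a contraction of $[\frac12,1]^{m+1}$, uniformly in $(p,u,\nu)$. So (3) has a unique solution, which is smooth in $(p,\rho,u,\nu)$ by the implicit function theorem. It has the form $s_i=1-\rho^2w_i$, where $w_i$ is smooth with bounded first derivatives, and
$$
w_i\big|_{\rho=0}=\tfrac12|G_i-\bar G|^2,\qquad G_i=\tfrac12\mathrm{II}_p(u_i,u_i),\qquad\bar G=\sum_l\nu_lG_l. \tag{4}
$$
We set $\Phi(p,\rho,u,\nu)=(x_0,\dots,x_m)$.

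If $\nu\in P_u$, then $\sum\lambda_is_iu_i=0$, so $c=\sum\lambda_ix_i$. Also $\pi_M(c)=p$ by (F2). Whenever the $x_i$ are affinely independent, they thus form a centered simplex of radius $\rho$ and base point $p$.

Conversely, let $x$ be centered with radius $\rho<\rho_0$, base point $p$ and barycentric weights $\lambda$. Write the tangential part of $x_i-p$ as $\rho s_iu_i$ with $|u_i|=1$ and $s_i\geq0$. The normal part of $x_i-c$ is $O(\rho^2)$, so $s_i\in[\frac12,1]$. With $\nu_i$ proportional to $\lambda_is_i$, we get $\nu\in P_u$ and $x=\Phi(p,\rho,u,\nu)$. These parameters are determined by $x$.

We may discard the parameters for which $L_u$ is not onto. For those, the $u_i$ span a subspace of dimension $d'<d$, because $\sum\nu_iu_i=0$. Such pairs $(u,\nu)$ form a semialgebraic set of dimension at most
$$
d'(d-d')+(d'-1)(m+1)+(m-d')=\dim Z-(d-d')(m-d'),
$$
where $\dim Z=(d-1)(m+1)+j$. Since $d+1+\dim Z=d(m+1)$ and $\Phi$ is Lipschitz on each piece, their image is a null set.

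We now apply the area formula. We define $\rho^{dm+2j-1}J_\rho$ as the Jacobian of $\Phi$ with respect to $d\nu\,du\,d\rho\,dp$ where the $x_i$ are affinely independent, and as $0$ elsewhere. This gives the integral formula.

**Proof of (a).** The manifold $Z$ is bounded and semialgebraic, so its Hausdorff measure $\mathcal H_Z$ is finite. By the coarea formula for the submersion $(u,\nu)\mapsto u$, we have $d\nu\,du=\theta\,d\mathcal H_Z$ for a positive function $\theta$.

Choose an orthonormal basis of the tangent space of $Z$ that contains a basis of $\{0\}\times K_u$. The derivative of $\Phi$ is $O(\rho^3)$ in these $j$ directions, because $x_i$ depends on $\nu$ only through $\rho s_i=\rho-\rho^3w_i$. It is $O(\rho)$ in the other directions of $Z$, and $O(1)$ in the directions of $p$ and $\rho$. All these bounds are uniform. By Hadamard's inequality, the Jacobian with respect to $d\mathcal H_Z\,d\rho\,dp$ is at most
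$$
C\rho^{(d-1)(m+1)+3j}=C\rho^{dm+2j-1}.
$$
Hence $J_\rho\le C/\theta$, and $\int_Z\theta^{-1}d\nu\,du=\mathcal H_Z(Z)<\infty$.

**Proof of (b).** Fix $(p,u,\nu)$ and write $A=\mathrm{II}_p$. The convergence of $(x_i-p)/\rho$ is clear. The tangent vectors listed below span a parallelepiped of unit volume for $d\nu\,du\,d\rho\,dp$. We give the limits of their images as $\rho\to0$.

1. For $v$ in an orthonormal basis of $T_pM$: $\ \partial_vx_i\to v$.
2. For the radial direction: $\ \partial_\rho x_i\to u_i$.
3. For each $l$ and each $v$ in an orthonormal basis of $u_l^\perp$, take a fixed lift to $Z$ of the variation $v$ of $u_l$. Then $\rho^{-1}\partial x_i\to\delta_{il}\,v$.
4. For $a$ in an orthonormal basis of $K_u$, formula (4) gives $\ \rho^{-3}\partial_ax_i\to\langle G_i-\bar G,\,G(a)\rangle\,u_i$.

The normalized Jacobian tends to the volume spanned by these limits in $(T_pM)^{m+1}$. The vectors of type 3 form an orthonormal basis of $\prod_iu_i^\perp$. We may therefore project the others on $\prod_i\mathbb Ru_i\cong\mathbb R^{m+1}$.

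The vectors of types 1 and 2 become the rows of $L_u$. They span $K_u^\perp$, with volume $\sqrt{\det L_uL_u^*}$. A vector of type 4 becomes $G_{A,u}^*G(a)$ plus a multiple of $(1,\dots,1)\in K_u^\perp$, so its projection on $K_u$ is $G^*G(a)$. The limiting volume is thus $J(A,u)$.

If $J(A,u)=0$, this proves (b). If $J(A,u)>0$, the points $(u_i,G_i)$ are affinely independent. For small $\rho$, so are the points $(s_iu_i,g_i)$, and hence the points $x_i$. Then $J_\rho$ equals the normalized Jacobian, and (b) follows again.

**Proof of (c).** Splitting into tangential and normal parts gives
$$
\frac{\eta^2}{\rho^4}=\min_{\lambda'\in\partial\Delta}\Big\{\rho^{-2}\Big|\sum_i\lambda_i's_iu_i\Big|^2+\Big|\sum_i\lambda'_ig_i-\bar g\Big|^2\Big\}.
$$
Given $\nu'\in\partial P_u$, choose $\lambda'_i$ proportional to $\nu'_i/s_i$. The first term vanishes and the second tends to $|G(\nu'-\nu)|^2$. So the upper limit is at most $\ell(A,u,\nu)^2$.

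In particular the minimum stays bounded. Any accumulation point $\nu'$ of minimizers then lies in $\partial\Delta$ and satisfies $\sum\nu'_iu_i=0$, so $\nu'\in\partial P_u$. Dropping the first term gives the matching lower limit. ∎

### 5.5. Proof of Theorem 3.1

The *mark* of a centered $m$-simplex is $y_\sigma=(n^{1/d}\rho,\ \eta/\rho^2)$. By Lemma 5.3, an isolated $m$-simplex contributes exactly its mark to $\xi_{k,n}$.

#### First moment

Let $\mathcal P^-\subset\mathcal P^+$ be Poisson processes with intensities $n_-f$ and $n_+f$, where $n_\pm\sim n$ and $\mathcal P^+\setminus\mathcal P^-$ is independent of $\mathcal P^-$. The two processes may be equal. Among centered $m$-simplices of radius at most $\tau/2$, define:

- $\Sigma^+$, those with vertices in $\mathcal P^+$ such that $B_\sigma$ contains no other point of $\mathcal P^-$;
- $\Sigma^-$, those with vertices in $\mathcal P^-$ such that $B'_\sigma$ contains no other point of $\mathcal P^+$.

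Then $\Sigma^-\subset\Sigma^+$. We claim that for every $j\geq1$ and every $\phi$ as in the theorem,
$$
\mathbb E\sum_{\sigma\in\Sigma^\pm}\phi(y_\sigma)=a_n\big(\mu_k(\phi)+o(1)\big). \tag{5}
$$

By the Mecke formula, the expectation for $\Sigma^+$ is
$$
\frac{n_+^{m+1}}{(m+1)!}\int_{\{x\text{ centered},\ \rho\le\tau/2\}}\phi(y_x)\,e^{-n_-P(B_x)}\prod_if(x_i)\,dx.
$$
For $\Sigma^-$, we exchange $n_+$ and $n_-$ and replace $B_x$ by $B'_x$. Lemma 5.1 gives $P(B_x)\ge c\rho^d$, so the radii $\rho\ge\rho_0$ contribute an exponentially small amount.

On the remaining set we apply Lemma 5.4 and put $\rho=rn^{-1/d}$. The powers of $n$ combine to $n^{m+1-(dm+2j)/d}=a_n$. By Lemma 5.1, both $B_x$ and $B'_x$ lie between the balls of radii $\rho\pm5\rho^2/\tau$ centered at $p$. So $nP(B_x)$ and $nP(B'_x)$ both tend to $\omega_df(p)r^d$.

After division by $a_n$, the integrand is bounded, uniformly in $p$, by
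$$
C(1+r)^q\,r^{dm+2j-1}e^{-cr^d}\,\theta(u,\nu)^{-1}, \tag{6}
$$
which is integrable. By (b) and (c), the integrand converges to
$$
\frac{f(p)^{m+1}}{(m+1)!}\,\phi\big(r,\ell(\mathrm{II}_p,u,\nu)\big)\,r^{dm+2j-1}e^{-\omega_df(p)r^d}J(\mathrm{II}_p,u).
$$
The integral of this function is $\mu_k(\phi)$, which proves (5).

#### Concentration when $2j<d$

Set $t=a_n^{1/(m+q+2)}$ and $R=(t/n)^{1/d}$. Let $\mathcal P$ be a Poisson process of intensity $nf$. Conditioned on having $n$ points, an event of probability at least $c/\sqrt n$, it has the law of $\mathbb X_n$. It is therefore enough to bound the deviation probability by $Cne^{-ct}$ when $\xi_{k,n}$ is built from $\mathcal P$. The constants may depend on $\varepsilon$ and $\phi$.

By Lemma 5.1, a critical simplex of radius larger than $R$ yields an empty open ball of radius $R/2$ centered on $M$. A union bound over an $R/4$-net shows that this has probability at most $Cne^{-ct}$.

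Let $\bar\phi(r,\ell)=C(1+r)^q$ be the bound on $|\phi|$. Among the critical $m$-simplices of radius at most $R$, let $S_1$ be the sum of $\phi(y_\sigma)$ over the isolated ones, and $S_2$ the sum of $\bar\phi(y_\sigma)$ over the others. Outside the event just described, Proposition 2.1 and Lemmas 5.2 and 5.3 give
$$
|\xi_{k,n}(\phi)-S_1|\le S_2.
$$
We apply (5) with $\mathcal P^\pm=\mathcal P$, to $\phi$ and to $\bar\phi$. Since $n^{1/d}R\to\infty$, the truncation at $R$ is negligible by (6). We obtain
$$
\mathbb ES_1=a_n(\mu_k(\phi)+o(1)),\qquad \mathbb ES_2=o(a_n).
$$
It remains to show that each of $S_1$ and $S_2$ is concentrated at scale $a_n$.

Partition $M$ into the Voronoi cells $Q$ of a maximal $R$-separated subset. There are $O(n)$ cells. Write the sum under consideration as $\sum_QY_Q$, where $Y_Q$ collects the simplices whose base point is in $Q$. Then $\sum_Q\mathbb E|Y_Q|\le Ca_n$ by (5).

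By Lemma 5.1, $Y_Q$ depends only on the points within $5R$ of the center of $Q$. Their number $N_Q$ is Poisson with mean at most $C_1t$, and $|Y_Q|\le Ct^qN_Q^{m+1}$. Set $\tilde Y_Q=Y_Q\mathbf 1\{N_Q\le2C_1t\}$. Poisson tail bounds give
$$
\mathbb P(Y_Q\ne\tilde Y_Q)+\mathbb E|Y_Q-\tilde Y_Q|\le Ce^{-ct}.
$$
Furthermore,
$$
|\tilde Y_Q|\le Ct^{m+q+1}=\frac{Ca_n}{t},\qquad\sum_Q\operatorname{Var}\tilde Y_Q\le \frac{Ca_n}{t}\sum_Q\mathbb E|Y_Q|\le\frac{Ca_n^2}{t}.
$$

Each center is within $10R$ of a bounded number of other centers. The cells can thus be split into a bounded number of classes, within each of which the $\tilde Y_Q$ are independent. Bernstein's inequality in each class gives
$$
\mathbb P\Big(\Big|\sum_Q(\tilde Y_Q-\mathbb E\tilde Y_Q)\Big|>\frac{\varepsilon a_n}4\Big)\le Ce^{-ct}.
$$
This proves the deviation bound. Almost sure convergence follows from the Borel–Cantelli lemma.

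#### Vanishing when $2j>d$

Take $n_\pm=n\pm n^{2/3}$, and realize $\mathcal P^\pm$ as initial segments of the i.i.d. sequence. With probability $1-O(e^{-cn^{1/3}})$ we have $\mathcal P^-\subset\mathbb X_n\subset\mathcal P^+$. On this event,
$$
\Sigma^-\subset\{\text{isolated $m$-simplices of }\mathbb X_n\}\subset\{\text{critical $m$-simplices of }\mathbb X_n\}\subset\Sigma^+. \tag{7}
$$
By (5), $\mathbb P(\Sigma^+\neq\emptyset)=O(a_n)$. Lemma 5.2 now gives part 3.

#### Poisson limit when $2j=d$

We keep the same coupling. Here $a_n=1$, so (5) with $\phi=1$ shows that $\Sigma^-=\Sigma^+$ with probability tending to $1$. The inclusions (7) also hold with $\mathcal P^-$ in place of $\mathbb X_n$. Hence, with probability tending to $1$, the process $\xi_{k,n}$ equals the process $\xi'_n$ of the marks of the critical $m$-simplices of $\mathcal P^-$. By (5), the mean measure of $\xi'_n$ converges weakly to $\mu_k$.

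We first show that these simplices do not cluster. Fix $r_*>0$ and put $R=r_*n^{-1/d}$. Let $\Pi_n$ be the number of ordered pairs $(\sigma,\sigma')$ of distinct centered $m$-simplices of $\mathcal P^-$ with radii at most $R$ and base points within $12R$. We claim that
$$
\mathbb E\,\Pi_n\to0. \tag{8}
$$

Fix which vertices of $\sigma$ belong to $\sigma'$, and let $l\ge1$ be the number of other vertices of $\sigma'$. Write these as $\psi_p(n^{-1/d}v_1),\dots,\psi_p(n^{-1/d}v_l)$, where $p$ is the base point of $\sigma$ and $|v_i|\le14r_*$. By the Mecke formula and Lemma 5.4, the corresponding part of $\mathbb E\,\Pi_n$ is at most
$$
C\int\mathbf 1\{\sigma'\text{ is centered with radius}\le R\}\ \theta^{-1}\,dv\,d\nu\,du\,dr\,dp.
$$
Here $\sigma=\Phi(p,rn^{-1/d},u,\nu)$ with $r\le r_*$, and the domain of integration does not depend on $n$.

After translating by $-p$ and dilating by $n^{1/d}$, the vertices of $\sigma'$ converge to some of the points $ru_i$, together with $v_1,\dots,v_l$. Suppose the indicator equals $1$ for infinitely many $n$. Along a subsequence, the rescaled centers converge to a point of $T_pM$. So these $m+1\ge d+2$ limit points lie on a sphere of $T_pM$.

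For almost every $(u,v)$ this is impossible. Indeed, any $d+1$ of the limit points other than $v_1$ are affinely independent, and $v_1$ does not lie on the unique sphere through them. Dominated convergence proves (8).

Now let $E\subset[0,r_*]\times[0,2/\tau]$ be a continuity set of $\mu_k$. Take the Voronoi cells $Q$ at scale $R$ as before. Let $I_Q$ indicate that some critical $m$-simplex of $\mathcal P^-$ has base point in $Q$ and mark in $E$. We have
$$
0\le\xi'_n(E)-\sum_QI_Q\le\Pi_n,
$$
so $\sum_Q\mathbb EI_Q\to\mu_k(E)$. By (6), $\mathbb EI_Q\le C\operatorname{vol}(Q)\le C/n$.

Write $Q\sim Q'$ if the centers of the two cells are within $10R$. Then $I_Q$ is independent of $(I_{Q'})_{Q'\not\sim Q}$. By the Chen–Stein bound [2, Theorem 1], the total variation distance from $\sum_QI_Q$ to the Poisson law of the same mean is at most
$$
2\sum_{Q\sim Q'}\mathbb EI_Q\,\mathbb EI_{Q'}+2\sum_{Q\sim Q',\,Q\ne Q'}\mathbb E[I_QI_{Q'}]\le\frac Cn+2\,\mathbb E\,\Pi_n .
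$$
Hence $\mathbb P(\xi'_n(E)=0)\to e^{-\mu_k(E)}$ and $\mathbb E\,\xi'_n(E)\to\mu_k(E)$ for every bounded continuity set $E$.

The measure $\mu_k$ has no atoms. By Kallenberg's criterion [17, Proposition 16.17], these two limits imply convergence in distribution to the Poisson process, for the vague topology. By (5), the expected mass in $\{r>r_*\}$ is small for large $r_*$, uniformly in large $n$. The convergence therefore holds as finite point processes. ∎

### 5.6. Proof of Proposition 3.2

By Proposition 2.1, a bar counted by $\beta_{k,n}(r_n)$ dies at $\rho=r_n+r_n^3y$ with $0<y\le2/\tau^2$. We apply Lemma 5.4 to this range of radii, where $\rho^{dm+2j-1}d\rho\sim r_n^{dm+2j+2}dy$.

Given its vertices, a centered $m$-simplex of $\mathbb X_n$ is critical with probability $(1-P(B_\sigma))^{n-m-1}$. It is isolated with the same probability computed for $B'_\sigma$. Both probabilities tend to $e^{-\omega_d\alpha f(p)}$. By (a), the simplices that are critical but not isolated contribute $o(n^{m+1}r_n^{dm+2j+2})$ in expectation.

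By Lemma 5.3, the bar of an isolated simplex is counted exactly when
$$
\eta^2\ge\rho^2-r_n^2=(2y+o(1))\rho^4.
$$
By (c), this condition becomes $y\le\ell^2/2$ in the limit. Dominated convergence gives
$$
\frac{\mathbb E\,\beta_{k,n}(r_n)}{n^{m+1}r_n^{dm+2j+2}}\longrightarrow\frac1{(m+1)!}\int_Mf^{m+1}e^{-\omega_d\alpha f}\int_Z\frac{\ell^2}2\,J\,d\nu\,du\,dp.
$$
This is the stated limit, since $m=k+1$. ∎

### 5.7. Proofs of the corollaries

#### Corollary 3.3

Integrating in $r$ in (1) gives, for every continuous $g$,
$$
\int r^{d-2j}g(\ell)\,d\mu_k=\int_M\int g\,d\Lambda_j^{\mathrm{II}_p}\,dp.
$$
We have $\rho^{d-2j}=a_n^{-1}r^{d-2j}$ and $1-b^2/\rho^2=\rho^2\ell^2$. Both limits now follow from part 1 of Theorem 3.1.

The function $e(A)=\int\ell^{d-2}d\Lambda_1^A$ is continuous, invariant under isometries, and homogeneous of degree $d$ in $\mathring A$. It is positive when $\mathring A\ne0$, because $\ell>0$ wherever $J>0$. Hence $e(A)\ge c|\mathring A|^d$.

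Under a Möbius transformation with conformal factor $h$, the form $\mathring{\mathrm{II}}$, read in orthonormal frames, is divided by $h$, and the volume is multiplied by $h^d$. So $\mathcal E(M)$ is invariant.

It remains to show that $\int_M|\mathring{\mathrm{II}}|^d\ge c\sum_{i=1}^{d-1}\beta_i(M)$. This inequality is due to Shiohama and Xu [21], and we recall its proof by the method of Chern and Lashof [9]. Almost every height function is a Morse function, with at least $\beta_i(M)$ critical points of index $i$. The area formula for the Gauss map gives
$$
\operatorname{vol}(S^{D-1})\sum_{i=1}^{d-1}\beta_i(M)\le\int|\det\langle\mathrm{II}_p,w\rangle|\,dw\,dp,
$$
where the integral is over the unit normals $w$ at which $\langle\mathrm{II}_p,w\rangle$ is indefinite. For such $w$, each eigenvalue is bounded in modulus by the gap between the extreme eigenvalues. This gap is at most $\sqrt2\,|\mathring{\mathrm{II}}_p|$, and the inequality follows. ∎

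#### Corollary 3.4

The first claim follows from part 2 of Theorem 3.1 and Proposition 2.2. The second expression for the mean uses the Gauss equation $|\mathring{\mathrm{II}}|^2=2(|\frac12\operatorname{tr}\mathrm{II}|^2-K)$, where $K$ is the Gaussian curvature, and the Gauss–Bonnet theorem.

Let $D=3$. Then $|\kappa_1-\kappa_2|=\sqrt2\,|\mathring{\mathrm{II}}|$, and two trace-free forms of equal norm differ by a rotation. For all integers $i,l\ge0$, formula (1) therefore gives
$$
\int r^{2i}\ell^{\,l}\,d\mu_2=C_{i,l}\int_Mf^{-i}\,|\mathring{\mathrm{II}}|^{2+l},
$$
with universal constants $C_{i,l}>0$. These moments determine the image of $|\mathring{\mathrm{II}}|^2dp$ under $(1/f,|\mathring{\mathrm{II}}|)$, because this image has compact support. Dividing by the square of the second coordinate gives the claim. ∎

#### Corollary 3.5

Take $j=1$, and let $\lambda$ be the image of $|\mathring{\mathrm{II}}|^2dp$ under $f$. By (1), the first marginal of $\mu_d$ has density
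$$
C\,r^{dm+1}\int t^{m+1}e^{-\omega_dtr^d}\,\lambda(dt),
$$
where $C$ depends only on $d$. By injectivity of the Laplace transform, this marginal determines $\lambda$. The hypothesis says that $\lambda$ differs between the two models. So there is $r_*$ for which $\mu_d(\{r\le r_*\})$ takes two different values, and we let $s$ be their midpoint.

The first marginals have no atoms. The indicator of $\{r\le r_*\}$ can thus be enclosed between two bounded continuous functions whose integrals are arbitrarily close. Part 1 of Theorem 3.1, applied to these functions in each model, completes the proof. ∎
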